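# Chiral Dilaton Supergravity from Calabi-Yau Four-Folds, to All Orders in Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a locally supersymmetric action for the two-dimensional $\mathcal N=(0,4)$ dilaton supergravity associated with Type IIB string theory on a Calabi-Yau four-fold. It contains all the moduli, chiral Ramond-Ramond scalars and fermions, for arbitrary Hodge numbers, and it is invariant to all orders in fermions. It is a special case of a construction of matter-coupled $(0,\mathcal N)$ supergravity. We also include Ramond-Ramond fluxes and find that the algebra closes precisely when the string tadpole vanishes.

## 1. Introduction

Type II strings on a Calabi-Yau four-fold give two-dimensional dilaton supergravities with four supercharges. Gates, Gukov and Witten [1] studied both cases. For Type IIA they obtained a superspace action, which was later extended to the three-form moduli [2,3]. For Type IIB they found the spectrum and a bosonic Lagrangian, and they conjectured a $(0,4)$ gravity multiplet together with its superspace constraints. They gave no supersymmetric action and no coupling to matter. The spectrum and its anomalies are well understood [4,5], but to our knowledge the action has not been constructed.

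Two features make the Type IIB case difficult. First, the Ramond-Ramond scalars are chiral bosons whose division into left- and right-movers varies with the moduli. Second, the dilaton multiplies the kinetic terms of the moduli but not those of the chiral bosons. Rigid $(0,4)$ models with the first feature were studied in [6]. The known locally supersymmetric $(0,4)$ sigma-models and superspaces [7,8] are based on conformal supergravity and do not cover this situation.

Here we construct the action in Hamiltonian form. We write down the exact supercurrents and prove that they generate a first-class algebra. The couplings are expressed through the $tt^*$ geometry of the four-fold, so world-sheet instanton corrections to that geometry are included.

The method of fixing cubic fermion terms by closure is that of Nicolai and Samtleben [9], who treated the non-chiral maximal theory and also found field-dependent structure functions. Our Clifford structure and curvature condition are modeled on three-dimensional supergravity [10], and the passage from Hodge theory to supergravity is analogous to the c-map [11]. The interpretation of the $tt^*$ equations as instanton equations is taken from [12].

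The result is a classical two-derivative component action, not a superspace formulation. Its spectrum and bosonic part agree with the Type IIB reduction. Its fermionic couplings are obtained from local supersymmetry; we do not rederive them from ten dimensions or prove them unique.

Section 2 collects the geometric input, and section 3 recalls the compactification. Section 4 presents the general $(0,\mathcal N)$ theory. In section 5 we show that a four-fold satisfies its hypotheses, and in section 6 we add fluxes. The proof of closure occupies appendices A, B and C.

## 2. Calabi-Yau Four-folds: Conventions and Ground-State Geometry

Let $\mathcal X$ be a four-fold with holonomy $SU(4)$. We work on a contractible open subset $\mathcal M$ of the product $\mathcal M_c\times\mathcal M_K$ of its complex and Kähler moduli spaces. The index $\alpha$ takes the values $0,1$, and $\bar\alpha=1-\alpha$. A centered dot denotes a positive metric, and $\mathcal R$ denotes the curvature of $\nabla$ on any bundle.

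Our input is the $tt^*$ geometry of Ramond ground states [13], in the following real form.

1. There is a Euclidean bundle $\mathcal H$ over $\mathcal M$ with a metric connection $\nabla$ and commuting, parallel, antisymmetric operators $\mathfrak q_0,\mathfrak q_1$. The eigenspace with eigenvalues $(iq_0,iq_1)$ has dimension $h^{2+q_0,2+q_1}$.

2. There is a symmetric-matrix-valued one-form $A$ such that $\nabla-A$ is flat and
$$[\mathfrak q_\alpha,A_Y]=A_{I_\alpha Y}.\tag{2.1}$$
Here $I_1$ is the complex structure of $\mathcal M$, while $I_0=-I_1$ on $\mathcal M_c$ and $I_0=I_1$ on $\mathcal M_K$.

3. $A$ identifies $T^{1,0}\mathcal M_c$ with the maps from charge $(2,-2)$ to charge $(1,-1)$. It identifies $T^{1,0}\mathcal M_K$ with the maps from $(-2,-2)$ to $(-1,-1)$.

At large volume $\mathcal H=H^*(\mathcal X,\mathbb R)$, with the $B$-twisted Hodge metric. The structure is then the Gauss-Manin variation along $\mathcal M_c$ and the nilpotent orbit $e^{B+iJ}$ along $\mathcal M_K$. Instantons replace the latter by the quantum variation (see [14] for four-folds). Only properties 1–3 are used below.

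The antisymmetric and symmetric parts of the flatness condition are
$$\mathcal R(X,Y)=-[A_X,A_Y],\qquad d^\nabla A=0.\tag{2.2}$$
The sign $s=-(-1)^{q_0}$ anticommutes with $A$, so $\langle u,v\rangle=u\cdot sv$ is flat. Geometrically it is the Mukai pairing, up to sign. The Hodge diamond splits $\mathcal H$ as follows:

| Bundle | Charges | Real rank |
|---|---|---|
| $\mathcal C$ | $(\pm2,\pm2)$ | $4$ |
| $\mathcal H_0$ | $(0,0)$ | $h^{2,2}$ |
| $V_R$ | $(\pm1,\pm1)$ | $2h^{1,1}+2h^{3,1}$ |
| $\mathcal H^{\rm odd}$ | $(\pm1,0),\ (0,\pm1)$ | $4h^{2,1}$ |

We put $V_L=\mathcal C\oplus\mathcal H_0$ and $\Lambda=V_R\oplus V_L$.

## 3. Type IIB String Theory on a Four-fold

The Neveu-Schwarz sector gives the metric, the moduli $\phi^a$, and a dilaton $\rho\propto e^{-2\varphi}{\rm Vol}(\mathcal X)$. Thus $\rho$ is the Einstein-frame volume, which [1] assigns to the gravity multiplet. The reduction is the same as in Type IIA [1,2]. For the metric $\gamma_{\mu\nu}=\rho\, g^{\rm string}_{\mu\nu}$ it gives
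$$\mathcal L=\sqrt{-\gamma}\,\rho\left(\tfrac14R^{(2)}-\tfrac12|\partial\phi|^2\right).\tag{3.1}$$
The line element of $\mathcal M$ is $\mathcal K_{i\bar j}dz^id\bar z^{\bar j}$, where $\mathcal K$ is the sum of the two Weil-Petersson Kähler potentials.

In the democratic formulation [15], the Ramond-Ramond potentials reduce to a scalar $\zeta$ valued in $\Lambda$. It obeys $d\zeta=s*d\zeta$ and does not couple to $\rho$. So $V_R$ and $V_L$ carry right- and left-moving bosons. The fermions are four gravitini, four dilatini, $4(h^{1,1}+h^{3,1})$ right-movers and $4h^{2,1}$ left-movers [1,5].

We describe $\zeta$ by the first-order action of [16]. A dot over a field and a prime denote time and space derivatives, and $\int$ is the integral over a spatial circle. Let $e^{2\sigma}$ be the spatial metric. Put $j=\zeta'=Z+\bar Z$, with $Z\in V_R$ and $\bar Z\in V_L$. The bosonic constraints are
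$$H=\frac{\pi\cdot\pi}{2\rho}+\frac\rho2\phi'\cdot\phi'+\frac12j\cdot j-2\pi_\rho\pi_\sigma+\frac12(\rho''-\rho'\sigma'),\tag{3.2}$$
$$\mathcal D=\pi_a\phi'^a+\pi_\rho\rho'+\pi_\sigma\sigma'-\pi_\sigma'+\tfrac12\langle j,j\rangle.\tag{3.3}$$
Our task is to complete them supersymmetrically.

## 4. Canonical Formulation of $(0,\mathcal N)$ Dilaton Supergravity

### The geometry

In this section $\mathcal M$ is any Riemannian manifold with its Levi-Civita connection. All bundles are Euclidean and carry metric connections that preserve the indicated summands. We assume four things.

**(G1)** A bundle $\Lambda=V_R\oplus V_L$ has a flat connection $\nabla-A$, where $A$ is symmetric and exchanges the summands. The flat form $\langle\,,\rangle$ equals the metric on $V_R$ and minus the metric on $V_L$. Put $E=T\mathcal M\oplus V_R$.

**(G2)** There are bundles $U=U_0\oplus U_1$ and $F=F_0\oplus F_1$, with $U_0,U_1\ne0$ and ${\rm rank}\,U=\mathcal N\ge3$. The bundle $U$ acts on $E\oplus F$ by parallel symmetric Clifford multiplication, $uv+vu=2u\cdot v$. Each $U_\alpha$ exchanges $T\mathcal M$ with $F_\alpha$, and $V_R$ with $F_{\bar\alpha}$.

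We write $[uv]=\frac12(uv-vu)$ and let $e_i$ be an orthonormal basis of $U$. An antisymmetric endomorphism, or two-form, on $E$ is called *neutral* if it commutes with all $[uv]$. It then extends to $F$ so as to commute with $U$.

For $k\in V_L$, let $\mathcal A_k\in so(E)$ be the off-diagonal operator defined by $Y\cdot\mathcal A_kh=h\cdot A_Yk$, for $Y\in T\mathcal M$ and $h\in V_R$.

**(G3)** There is a parallel isometric embedding $U_0\otimes U_1\subset V_L$ such that
$$A_Y(u\otimes v)=-\tfrac1{\sqrt2}\,uvY.\tag{4.1}$$
For $k$ orthogonal to $U_0\otimes U_1$, the operator $\mathcal A_k$ is neutral.

Hence $\mathcal A_{u\otimes v}=uv/\sqrt2$. It acts on $F$ by the same formula and on $U$ by commutator, while the neutral $\mathcal A_k$ act trivially on $U$. In this way every $\mathcal A_k$ preserves Clifford multiplication.

The curvature of $U$ is now determined. Apply $\mathcal R=-[A,A]$ to $U_0\otimes U_1$ and use (4.1), with a common unit vector in one tensor factor. The result is
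$$u\cdot\mathcal R(X,Y)v=-X\cdot[uv]Y.\tag{4.2}$$

**(G4)** There is a bundle $L$ with maps $\beta:V_R\to so(L)$ and $c:\wedge^2U_0\oplus\wedge^2U_1\to so(L)$. We set $c(U_0,U_1)=0$. The map $c$ is parallel and has the same commutation relations as the $[uv]$. For $u,v$ in the same $U_\alpha$,
$$[c(u,v),\beta_h]=\beta_{[uv]h}.\tag{4.3}$$
Define an $so(L)$-valued two-form on $E$ by
$$\mathcal F(X,Y)=\mathcal R(X,Y),\qquad\mathcal F(X,h)=(\nabla_X\beta)_h,\qquad\mathcal F(h,\tilde h)=[\beta_h,\beta_{\tilde h}].$$
We require that
$$\mathcal F+\tfrac14\sum_{i,j}[e_ie_j]\otimes c(e_i,e_j)\quad\text{is neutral.}\tag{4.4}$$

### The supercurrent

The fermions are $\chi\in F$, $\xi\in L$, the dilatino $\theta\in U$, and its conjugate $\psi\in U$. Suppressing delta functions, the brackets are
$$\{\pi_a,\phi^b\}=\delta_a^b,\qquad\{\pi_\rho,\rho\}=\{\pi_\sigma,\sigma\}=1,\qquad\{\chi,\chi\}=\{\xi,\xi\}=\{\psi,\theta\}=\mathbf 1,$$
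$$\Big\{\int\langle u,j\rangle,\int\langle v,j\rangle\Big\}=\int\langle u',v\rangle\quad\text{in a flat basis}.$$
Time evolution is $\dot O=\{H,O\}$. The customary factors of $i$ are restored by rescaling every fermion by $e^{i\pi/4}$. In multilinear expressions, anticommuting components are moved to the left in the order written.

For antisymmetric matrices we use the notation $\hat X=\frac12\chi\cdot X\chi+\frac12\xi\cdot X\xi+\psi\cdot X\theta$, keeping the terms on which $X$ acts. Then $\{\hat X,\hat Y\}=\widehat{[X,Y]}$. With $\omega_a$ the connection, the covariant momentum is $p_a=\pi_a+\hat\omega_a$. Define
$$t=(2\rho)^{-1/2},\qquad a=\tfrac12\rho'-\pi_\sigma,\qquad b=\pi_\rho-\tfrac12\sigma',$$
$$P=tp+\frac{\phi'}{2t},\qquad\bar P=tp-\frac{\phi'}{2t},\qquad\mathcal J=P+Z+t\hat\beta\in E.$$
Let $D$ be the pulled-back spatial covariant derivative, and set
$$\hat D=D-t\mathcal A,\qquad\mathcal A=\mathcal A_{\bar Z}.$$

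Let $m(u,v)$ act on $F_\alpha$ as $[u_\alpha v_\alpha]$. We need the bilinears
$$r(u,v)=\tfrac12\chi\cdot[uv]\chi,\qquad M(u,v)=\hat m(u,v)+\hat c(u,v).$$
For a commuting parameter $\epsilon\in U$, put
$$n_\alpha=\epsilon_\alpha\cdot\epsilon_\alpha,\qquad x_\alpha=\epsilon_\alpha\cdot\theta_\alpha,\qquad y_\alpha=\psi_\alpha\cdot\theta_\alpha,\qquad z=\epsilon\cdot\psi,$$
and $x=x_0+x_1$, $y=y_0+y_1$, $K=K(\epsilon)=x_0y_1+x_1y_0$. The supercurrent is
$$\boxed{S(\epsilon)=\mathcal J\cdot\epsilon\chi+(a+y)z+bx+\epsilon\cdot\hat D\theta-r(\epsilon,\psi)+t^2\big(M(\epsilon,\theta)-K\big).}\tag{4.5}$$

Our main result is the following. *Under (G1)–(G4) there is a local density $T$, independent of $\epsilon$, such that $Q=\int S(\epsilon)$ satisfies exactly*
$$\{Q,Q\}=\int\Big(2\epsilon^2\,T-2z\,S(\epsilon)+t^2S(\eta)\Big),\qquad\eta=-2\sum_\alpha\big(n_\alpha\theta_\alpha+x_\alpha\epsilon_{\bar\alpha}\big).\tag{4.6}$$
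Here $S(\eta)=\eta^iS(e_i)$. The parameter $\epsilon$ is parallel transported when $\phi$ is varied. Any other prescription adds a term proportional to $S$.

Appendix A computes the left side for arbitrary $\epsilon$, and appendices B and C prove (4.6) for complex $\epsilon$ with $\epsilon^2=0$. This suffices, for the following reason.

After the two $S$ terms are subtracted, the bracket has the form $\int(\epsilon\cdot\mathsf X\epsilon+\epsilon\cdot\mathsf YD\epsilon)$, with $\mathsf X$ symmetric and $\mathsf Y$ antisymmetric. Multiplying a null $\epsilon$ by an arbitrary function shows that this density vanishes pointwise whenever $\epsilon^2=\epsilon\cdot D\epsilon=0$. Taking $D\epsilon=0$ gives $\mathsf X=2T\mathbf 1$. Every null vector is then an eigenvector of $\mathsf Y$. For $\mathcal N\geq3$ this makes $\mathsf Y$ a multiple of the identity, and hence zero.

Formula (A.3), evaluated on a function times a unit vector, gives $T$ explicitly, including its quartic terms. The bosonic part is
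$$2T=P\cdot P+Z\cdot Z+2ab+a'=H+\mathcal D,\tag{4.7}$$
with $H$ and $\mathcal D$ exactly as in (3.2) and (3.3).

### The action

Complete $\mathcal D$ by adding $\frac12(\chi'\cdot\chi+\xi'\cdot\xi+\psi'\cdot\theta+\theta'\cdot\psi)$. It generates spatial diffeomorphisms with parameter $v$, under which the fermions have weight $\frac12$ and $\delta\sigma=v\sigma'+v'$. The terms containing $v''$ cancel between $b\theta$ and $\theta'$. So $S$ is a density of weight $\frac32$.

The remaining brackets follow from the Jacobi identity. Write $S^i=S(e_i)$. Let $\mathcal I_S$ be the ideal generated by $S$, and $\mathcal I$ the ideal generated by $S$ and $T$. By (4.6), $\{S,\mathcal I_S\}\subset\mathcal I$. For $i\ne k$, we also have $\{S^i,S^k\}\in\mathcal I_S$ and $2T\equiv\{S^i,S^i\}$ modulo $\mathcal I_S$.

The Jacobi identity for $S^k,S^i,S^i$ therefore gives $\{S^k,T\}\in\mathcal I$. Applied to $T,S^i,S^i$ and to $\mathcal D,S^i,S^i$, it gives $\{T,T\},\{\mathcal D,T\}\in\mathcal I$. Thus $S,T,\mathcal D$ are first class.

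It follows [17] that the action with Lagrangian
$$\begin{aligned}\mathcal L={}&\pi_a\dot\phi^a+\pi_\rho\dot\rho+\pi_\sigma\dot\sigma+\tfrac12\langle\dot\zeta,\zeta'\rangle+\tfrac12\dot\chi\cdot\chi+\tfrac12\dot\xi\cdot\xi+\dot\theta\cdot\psi\\&-N(2T-\mathcal D)-N^1\mathcal D-\Psi^iS^i\end{aligned}\tag{4.8}$$
is invariant under two-dimensional reparametrizations and $\mathcal N$ local supersymmetries. The canonical fields transform by their brackets with the constraints. The multipliers transform by the time derivative of the parameter plus the usual structure-function terms. No field equation is used.

The fields $N,N^1,\sigma$ make up the metric, and $\Psi,\psi$ make up the gravitini. The constraints remove the pairs $(\rho,\pi_\rho)$, $(\sigma,\pi_\sigma)$ and $(\theta,\psi)$. Only the matter fields propagate, with $\chi$ right-moving and $\xi$ left-moving.

## 5. The $\mathcal N=(0,4)$ Theory of a Four-fold

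We now derive (G1)–(G4) from the data of section 2. Condition (G1) is immediate.

### The supersymmetry bundle and the metric

On $\mathcal C$, the operators $\mathfrak j_\alpha=-\mathfrak q_\alpha/2$ are commuting complex structures. We may therefore write $\mathcal C=U_0\otimes U_1$, where $U_\alpha$ is a plane bundle with complex structure $\mathfrak j_\alpha$ and connection $d+\omega_\alpha\mathfrak j_\alpha$. Choose frames $e_1,\ e_2=\mathfrak j_0e_1$ and $e_3,\ e_4=\mathfrak j_1e_3$. Then
$$\ell=e_1\otimes e_3=\tfrac12(\Omega+\bar\Omega+\Theta+\bar\Theta),$$
where $\Omega$ and $\Theta$ are unit vectors of charges $(2,-2)$ and $(-2,-2)$.

By property 3, $\iota Y=\sqrt2A_Y\ell$ is an isomorphism $T\mathcal M\to V_R$. A vector of charge $\delta=(\pm1,\pm1)$ acts nontrivially only on the corner of charge $-2\delta$, and maps it to charge $-\delta$. Hence
$$\mathfrak q_\alpha\iota Y=-\iota I_\alpha Y,\qquad A_Y\mathfrak j_\alpha\ell=A_{I_\alpha Y}\ell.\tag{5.1}$$

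Give $\mathcal M$ the metric for which $\iota$ is an isometry. Along $\mathcal M_c$ it is $|A_Y\Omega|^2=\mathcal K_{i\bar j}Y^i\bar Y^{\bar j}$, and likewise along $\mathcal M_K$. So the normalization required by (4.1) is exactly that of the string action (3.1).

Define a connection on $T\mathcal M$ by requiring $A|_{\mathcal C}$ to be parallel. By (5.1) this means
$$\iota\nabla Y=\Big(\nabla+\sum_\alpha\omega_\alpha\mathfrak q_\alpha\Big)\iota Y.$$
This connection is metric and preserves the $I_\alpha$. Its torsion is $\sqrt2\,\iota^{-1}(d^\nabla A)\ell=0$, so it is the Levi-Civita connection.

### The Clifford action

On $E=T\mathcal M\oplus\iota T\mathcal M$, set
$$e_1e_2=\begin{pmatrix}I_0&0\\0&-I_0\end{pmatrix},\qquad e_3e_4=\begin{pmatrix}I_1&0\\0&-I_1\end{pmatrix},\qquad e_1e_3=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{5.2}$$
These matrices are antisymmetric and square to $-1$. The first two commute with each other and anticommute with the third. So they represent the even Clifford algebra of $U$.

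Let $F={\rm Cl}^{\rm odd}(U)\otimes_{{\rm Cl}^{\rm even}(U)}E$ and $F_\alpha=U_\alpha T\mathcal M$. The rank of $F$ is $4(h^{1,1}+h^{3,1})$. Equation (4.1) holds for $\ell$ by definition, and for the other three basis vectors by (5.1). Since $I_\alpha$, $\mathfrak q_\alpha$ and $A|_{\mathcal C}$ are parallel, so is the Clifford action. This proves (G2).

By (5.2), a two-form on $E$ is neutral if it has the block form $\left(\begin{smallmatrix}\Pi&\Sigma\\-\Sigma&\Pi\end{smallmatrix}\right)$, with $\Sigma$ symmetric and
$$\Pi(I_\alpha X,Y)=-\Pi(X,I_\alpha Y),\qquad\Sigma(I_\alpha X,Y)=\Sigma(X,I_\alpha Y).\tag{5.3}$$

For $k\in\mathcal H_0$, the form $\mathcal A_k$ has $\Pi=0$ and $\Sigma(X,Y)=\sqrt2\,k\cdot A_XA_Y\ell$. This is the Yukawa coupling. It is symmetric because $[A_X,A_Y]=-\mathcal R(X,Y)$ preserves charges. Using (5.1), (2.1) and $\mathfrak q_\alpha k=0$, we find
$$\Sigma(X,I_\alpha Y)=-\sqrt2\,k\cdot A_X\mathfrak q_\alpha A_Y\ell=\Sigma(I_\alpha X,Y).$$
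This proves (G3).

### The left-moving fermions

Take
$$L=\mathcal H^{\rm odd},\qquad\nabla^L=\nabla+\sum_\alpha\omega_\alpha\mathfrak q_\alpha,\qquad\beta_{\iota Y}=sA_Y,$$
$$c(e_1,e_2)=-\mathfrak q_0,\qquad c(e_3,e_4)=-\mathfrak q_1.\tag{5.4}$$
A rotation of the frame of $U_\alpha$ acts on $L$ through $\mathfrak q_\alpha$. The operator $sA_Y$ is antisymmetric, and (4.3) follows from (2.1) and (5.2).

Equation (4.2) gives $d\omega_\alpha(X,Y)=X\cdot I_\alpha Y$. Together with (2.2), this yields
$$\mathcal F(X,Y)=-[A_X,A_Y]+\sum_\alpha(X\cdot I_\alpha Y)\mathfrak q_\alpha,$$
$$\mathcal F(\iota X,\iota Y)=-[A_X,A_Y],\qquad\mathcal F(X,\iota Y)=s(\nabla_XA)_Y.$$
Adding the $c$ term of (4.4) makes the two diagonal blocks equal:
$$\Pi(X,Y)=-[A_X,A_Y]+\tfrac12\sum_\alpha(X\cdot I_\alpha Y)\mathfrak q_\alpha,\qquad\Sigma(X,Y)=s(\nabla_XA)_Y.$$
The block $\Pi$ obeys (5.3) because $\mathfrak q_\alpha$ commutes with $[A_X,A_Y]$. The block $\Sigma$ is symmetric by (2.2). It satisfies $\Sigma(X,I_\alpha Y)=[\mathfrak q_\alpha,\Sigma(X,Y)]$, so it obeys (5.3) as well. This proves (G4).

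To summarize, *the action (4.8), with the data (5.2) and (5.4), is a locally $(0,4)$ supersymmetric theory with the full massless spectrum and the bosonic action of Type IIB string theory on $\mathcal X$.* It is invariant under mirror symmetry, which reverses $\mathfrak q_0$, $I_0$ and the orientation of $U_0$.

The metric, gravitini, dilatini and real dilaton are those conjectured in [1]. No auxiliary $SU(2)$ vectors appear. Instead, $\hat D$ contains a composite $so(4)$ connection. Two of its components are the $\omega_\alpha$, and the other four are the left-moving Ramond-Ramond currents in $\mathcal C$. The quaternionic structure on the right-movers is parallel only up to this connection. This refines the description in [1] of the target as a cotangent bundle with covariantly constant complex structures.

## 6. Ramond-Ramond Fluxes

A background of three-form and five-form flux is a flat section $G=G_0+G_1$ of $\mathcal H^{\rm odd}$, where $G_\alpha$ has $q_\alpha=\pm1$. Flatness means $\nabla_YG_\alpha=A_YG_{\bar\alpha}$. Define $W:U\to L$ by
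$$W(e_1)=G_0,\qquad W(e_2)=\mathfrak q_0G_0,\qquad W(e_3)=G_1,\qquad W(e_4)=\mathfrak q_1G_1,$$
and deform the supercurrent:
$$S(\epsilon)\to S(\epsilon)+\mu\,W(\epsilon)\cdot\xi,\qquad\mu=te^\sigma.\tag{6.1}$$
The new term has weight $\frac32$. Write $\epsilon\chi=f+h$, with $f\in T\mathcal M$ and $h\in V_R$. The rules of appendix A give the following additional terms in $\{Q,Q\}$:
$$\mu^2|W(\epsilon)|^2-2z\mu W(\epsilon)\cdot\xi+2t\mu\,\Phi(\epsilon\chi,\epsilon)\cdot\xi+2t^2\mu\big(c(\epsilon,\theta)W(\epsilon)-xW(\epsilon)\big)\cdot\xi,\tag{6.2}$$
where $\Phi(f+h,u)=(\nabla_fW)(u)+\beta_hW(u)$.

The second term of (6.2) completes $-2zS(\epsilon)$. By (5.4),
$$c(\epsilon,\theta)W(\epsilon)=\sum_\alpha\big(x_\alpha W(\epsilon_\alpha)-n_\alpha W(\theta_\alpha)\big).$$
So the last term is $t^2\mu W(\eta)\cdot\xi$, which completes $t^2S(\eta)$.

For the third term, (2.1) and (5.4) give
$$\Phi(Y,e_1)=\Phi(\iota Y,e_3)=A_YG_1,\qquad\Phi(Y,e_3)=-\Phi(\iota Y,e_1)=A_YG_0,$$
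and, for $X\in E$,
$$\Phi(X,e_2)=\Phi(e_1e_2X,e_1),\qquad\Phi(X,e_4)=\Phi(e_3e_4X,e_3).$$
Hence $\Phi(X,u)=\Phi(e_1uX,e_1)$ for all $u$. Therefore $\Phi(\epsilon\chi,\epsilon)$ is proportional to $\epsilon^2$ and only contributes to $T$.

Finally,
$$|W(\epsilon)|^2=\tfrac12\epsilon^2\,G\cdot G+\tfrac12(n_0-n_1)\langle G,G\rangle.$$
*The algebra (4.6) therefore survives the deformation if and only if $\langle G,G\rangle=0$.* Otherwise $e_1$ and $e_3$ produce two Hamiltonian constraints whose difference vanishes nowhere.

Since $\langle G,G\rangle\propto\int_{\mathcal X}F_3\wedge F_5$, this condition is the cancellation of the fundamental string tadpole. When it holds, the bosonic Lagrangian acquires the term $-\sqrt{-\gamma}\,G\cdot G/4\rho$. In string frame this is the dilaton-independent Hodge norm of the flux, as expected for Ramond-Ramond fields.

## Appendix A. The Bracket of Two Supercurrents

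Let $\epsilon$ be arbitrary, and put $\lambda=\epsilon\chi=f+h$ as in section 6. Define
$$\nu=x_0\theta_1+x_1\theta_0,\qquad\kappa=y_0\epsilon_1+y_1\epsilon_0+x_0\psi_1+x_1\psi_0,$$
$$w=\sqrt2(\epsilon_0\otimes\theta_1-\theta_0\otimes\epsilon_1)\in V_L.$$
By (G3), for $k\in V_L$ and $\tilde h\in V_R$,
$$\epsilon\cdot\mathcal A_k\theta=w\cdot k,\qquad\tilde h\cdot A_Yw=-\tilde h\cdot[\epsilon\theta]Y.\tag{A.1}$$

**Fermions.** Their brackets contribute $Q_\chi^2+Q_\xi^2+2Q_\psi\cdot Q_\theta$, where the functional derivatives are
$$\begin{aligned}Q_\chi&=\epsilon\mathcal J+[\epsilon\psi]\chi-t^2m(\epsilon,\theta)\chi,\\ Q_\xi&=-t\beta_h\xi-t^2c(\epsilon,\theta)\xi,\\ Q_\psi&=(a+y)\epsilon-r(\epsilon,\cdot)-z\theta+t^2\nu,\\ Q_\theta&=b\epsilon-\hat D\epsilon+z\psi+t^2\big(M(\epsilon,\cdot)-\kappa\big).\end{aligned}\tag{A.2}$$

**Gravity.** The bracket of $a$ with $b$ gives $-2zx'$. Since $\{b,t\}=-t^3$, the dependence on $t$ gives $-2t^3x\,\partial_tS$. Note that $t\,\partial_tP=\bar P$.

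**Moduli.** We have $\delta Q/\delta p=tf$ and $\phi'=t(P-\bar P)$. The bracket $\{p_a,p_b\}=\hat{\mathcal R}_{ab}$ gives $t^2\hat{\mathcal R}(f,f)$. Otherwise $p$ differentiates covariantly, with $\nabla_YZ=A_Y\bar Z$ and $\nabla_Y\bar Z=A_YZ$. It produces:

- $Df\cdot f$, from $\phi'$ in $P$;
- $t\lambda\cdot\mathcal A\lambda$, from $Z$;
- $2t^2\widehat{(\nabla_f\beta)_h}$, from $\beta$;
- $-2t^2f\cdot[\epsilon\theta](P-\bar P)$, from the connection in $D\theta$, by (4.2);
- $-2t^2Z\cdot[\epsilon\theta]f$, from $\bar Z$ in $\hat D\theta$, by (A.1).

**Chiral bosons.** These enter $Q$ through $\int\langle h+tw,j\rangle$, and the flat derivative is $D-A_{\phi'}$. By (A.1) they contribute
$$Dh\cdot h-t^2Dw\cdot w-2t^2h\cdot[\epsilon\theta](P-\bar P).$$

Adding everything,
$$\begin{aligned}\{Q,Q\}=\int\Big[&Q_\chi^2+Q_\xi^2+2Q_\psi\cdot Q_\theta-\lambda\cdot\hat D\lambda-2zx'-t^2Dw\cdot w\\&+t^2\hat{\mathcal R}(f,f)+2t^2\widehat{(\nabla_f\beta)_h}-2t^2\lambda\cdot[\epsilon\theta](P-\bar P)-2t^2Z\cdot[\epsilon\theta]f\\&-2t^2x\,f\cdot\bar P-2t^3x\,(h\cdot\hat\beta-\epsilon\cdot\mathcal A\theta)-4t^4x\big(M(\epsilon,\theta)-K\big)\Big].\end{aligned}\tag{A.3}$$

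## Appendix B. Closure for Null Parameters

From now on $\epsilon^2=0$. Then $\epsilon\cdot\hat D\epsilon=0$ and $n_0=-n_1=n$. The Clifford relations give
$$[\epsilon v]\epsilon=-\epsilon[\epsilon v]=(\epsilon\cdot v)\epsilon.\tag{B.1}$$
For any vector $e$, null or not,
$$\big[[eu],[ev]\big]=2(e\cdot u)[ev]-2(e\cdot v)[eu]-2e^2[uv].\tag{B.2}$$
Since $\theta_\alpha\cdot\theta_\alpha=0$, the definitions imply
$$\epsilon\cdot\kappa=-\tfrac12\eta\cdot\psi,\qquad\theta_\alpha\cdot\kappa=K,\qquad\nu\cdot\psi=-K,$$
$$\nu\cdot\epsilon=\eta\cdot\theta=0,\qquad\nu\cdot\kappa=xK,\qquad K(\eta)=-2xK.$$
Abbreviate $m=m(\epsilon,\theta)$ and $M=M(\epsilon,\theta)$. Then
$$Q_\chi^2=-2z\,\mathcal J\cdot\lambda+4z\,r(\epsilon,\psi)-2t^2\mathcal J\cdot\epsilon m\chi-2t^2([\epsilon\psi]\chi)\cdot(m\chi)+t^4(m\chi)^2,$$
$$\begin{aligned}Q_\psi\cdot Q_\theta={}&-z\big(r(\epsilon,\psi)+bx-\theta\cdot\hat D\epsilon+t^2(M-K)\big)+r(\epsilon,\hat D\epsilon)+t^4\big(M(\epsilon,\nu)-xK\big)\\&+t^2\Big(\tfrac12(a+y)\eta\cdot\psi-\nu\cdot\hat D\epsilon+r(\epsilon,\kappa)-\sum_ir(\epsilon,e_i)M(\epsilon,e_i)\Big).\end{aligned}$$

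The term $-\lambda\cdot\hat D\lambda=-2r(\epsilon,\hat D\epsilon)$ cancels against $2Q_\psi\cdot Q_\theta$. The terms of (A.3) with an explicit factor $z$ add up to $-2zS(\epsilon)$. We must show that the remaining terms add up to $t^2S(\eta)$. The term $t^2(a+y)\eta\cdot\psi$ is already visible, and $b\,\eta\cdot\theta=0$. The others fall into six groups.

**1. Derivatives of $\theta$, and $\bar Z$.** Expanding $w$ gives
$$-Dw\cdot w=\eta\cdot D\theta+2\nu\cdot D\epsilon.$$
Because $\mathcal A$ is off-diagonal on $U$,
$$\nu\cdot\mathcal A\epsilon+x\,\epsilon\cdot\mathcal A\theta=x_1\,\epsilon_0\cdot\mathcal A\theta_1+x_0\,\epsilon_1\cdot\mathcal A\theta_0=-\tfrac12\eta\cdot\mathcal A\theta.$$
Hence
$$-2t^2\nu\cdot\hat D\epsilon-t^2Dw\cdot w+2t^3x\,\epsilon\cdot\mathcal A\theta=t^2\eta\cdot\hat D\theta.$$

**2. The other currents.** By (B.1), $\lambda\cdot[\epsilon\theta]Y=x\,f\cdot Y$ for $Y\in T\mathcal M$, so $\bar P$ cancels. By (C.1), what remains is
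$$-2t^2\big(\mathcal J\cdot\epsilon m\chi+x\,f\cdot P+Z\cdot[\epsilon\theta]f\big)=t^2\mathcal J\cdot\eta\chi+2t^3\hat\beta\cdot[\epsilon\theta]f.$$
By (4.3), the cross term in $Q_\xi^2$ is $2t^3\hat\beta\cdot[\epsilon\theta]h$. Including the term $-2t^3x\,h\cdot\hat\beta$ of (A.3), the extra terms total
$$2t^3\hat\beta\cdot([\epsilon\theta]\lambda-x\lambda),$$
which vanishes by (B.1).

**3. Order $t^4$.** Write $M_\alpha(u,v)=M(u_\alpha,v_\alpha)$. Both $m$ and $c$ obey (B.2) on each $U_\alpha$, so
$$(m\chi)^2+(c(\epsilon,\theta)\xi)^2=\sum_\alpha\big(4x_\alpha M_\alpha(\epsilon,\theta)-2n_\alpha M_\alpha(\theta,\theta)\big).$$
Adding $2M(\epsilon,\nu)-4xM$ gives
$$-2\sum_\alpha\big(n_\alpha M_\alpha(\theta,\theta)+x_{\bar\alpha}M_\alpha(\epsilon,\theta)\big)=M(\eta,\theta).$$
The other terms of this order are $-2xK+4xK=-K(\eta)$.

**4. Terms $\psi\theta\chi\chi$.** By (4.2), the $U$ part of $\hat{\mathcal R}(f,f)$ is $-f\cdot[\psi\theta]f$. Identity (C.2) says that the total for this group is $-t^2r(\eta,\psi)$.

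**5. Terms $\chi^4$.** These cancel by (C.3).

**6. Terms $\chi\chi\xi\xi$.** These are
$$t^2\Big(\hat{\mathcal F}(\lambda,\lambda)-2\sum_ir(\epsilon,e_i)\hat c(\epsilon,e_i)\Big).$$
A neutral two-form vanishes on $(\lambda,\lambda)$, since $\epsilon^2=0$. Moreover,
$$\lambda\cdot[e_ie_j]\lambda=4\epsilon^jr(\epsilon,e_i)-4\epsilon^ir(\epsilon,e_j).$$
So (4.4) gives $\hat{\mathcal F}(\lambda,\lambda)=2\sum_ir(\epsilon,e_i)\hat c(\epsilon,e_i)$, and the group cancels.

This accounts for every term of (A.3) and reproduces every term of $t^2S(\eta)$.

## Appendix C. Three Clifford Identities

In this appendix $u,v$ are commuting vectors and $x=\epsilon\cdot v$. We write $\eta(v)$ for $\eta$ with $\theta$ replaced by $v$. For $v\in U_0$ we use
$$\epsilon_0[\epsilon_0v]=nv-x\epsilon_0,\qquad[\epsilon_0v]+v\epsilon_0=x.$$
Each identity is symmetric under exchange of the labels $0$ and $1$.

**First identity.** With a subscript $R$ denoting projection to $V_R$,
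$$\epsilon\,m(\epsilon,v)\chi+xf+([\epsilon v]f)_R+\tfrac12\eta(v)\chi=0.\tag{C.1}$$
Take $\chi\in F_0$, so that $f=\epsilon_0\chi$. For $v\in U_1$, the operator acting on $\chi$ is
$$x\epsilon_0+\epsilon_0v\epsilon_0+nv-x\epsilon_0=0.$$
For $v\in U_0$, it is
$$(\epsilon_0[\epsilon_0v]+x\epsilon_0-nv)+\epsilon_1([\epsilon_0v]+v\epsilon_0-x)=0.$$

**Second identity.**
$$-2([\epsilon\psi]\chi)\cdot(m(\epsilon,\theta)\chi)+2r(\epsilon,\kappa)-f\cdot[\psi\theta]f+r(\eta,\psi)=0.\tag{C.2}$$
Extract the coefficient of $\psi^i\theta^j$ and contract it with $u^iv^j$. By symmetry we may take $v\in U_0$. The four terms become
$$-2\chi\cdot[\epsilon u][\epsilon_0v]\chi_0,\qquad2r\big(\epsilon,(u\cdot v)\epsilon_1-xu_1\big),\qquad-f\cdot[uv]f,\qquad-2r(u,nv+x\epsilon_1).$$
Only antisymmetric matrices contribute between two copies of $\chi$.

For $u\in U_1$, the four terms equal, in order,
$$2\chi_1\cdot u(nv-x\epsilon_0)\chi_0,\qquad2x\chi_1\cdot u\epsilon_0\chi_0-x\chi\cdot[\epsilon_1u]\chi,$$
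$$0,\qquad-2n\chi_1\cdot uv\chi_0+x\chi\cdot[\epsilon_1u]\chi.$$
Their sum is zero.

For $u\in U_0$, the $\chi_1\chi_1$ terms cancel between the third and fourth entries. The mixed terms are
$$-2\chi_1\cdot\epsilon_1u\,([\epsilon_0v]+v\epsilon_0-x)\chi_0=0.$$
The $\chi_0\chi_0$ terms are
$$-\chi_0\cdot\Big(\big[[\epsilon_0u],[\epsilon_0v]\big]+\epsilon_0[uv]\epsilon_0+n[uv]\Big)\chi_0.$$
They vanish by (B.2) and the relation
$$\epsilon_0[uv]\epsilon_0=n[uv]+2x[\epsilon_0u]-2(\epsilon\cdot u)[\epsilon_0v].$$

**Third identity.** With $\mathsf R=\mathcal R(f,f)$,
$$\tfrac12\chi\cdot\mathsf R\chi=2\sum_ir(\epsilon,e_i)\,\hat m(\epsilon,e_i).\tag{C.3}$$
By continuity we may assume $n\neq0$. Put $f_\alpha=\epsilon_\alpha\chi_\alpha$, so that $f=f_0+f_1$.

Since $f$ is anticommuting, the first Bianchi identity on $\mathcal M$ gives $f\cdot\mathsf R(f_0-f_1)=0$. Equivalently,
$$\sum_\alpha\frac{f_\alpha\cdot\mathsf Rf_\alpha}{n_\alpha}=0.$$
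Clifford multiplication is parallel, so
$$f_\alpha\cdot\mathsf Rf_\alpha=n_\alpha\,\chi_\alpha\cdot\mathsf R\chi_\alpha+2\hat m(\epsilon_\alpha,\mathsf R\epsilon_\alpha).$$
Therefore
$$\tfrac12\chi\cdot\mathsf R\chi=-\sum_\alpha\frac{\hat m(\epsilon_\alpha,\mathsf R\epsilon_\alpha)}{n_\alpha}.$$

For $v\in U_0$ orthogonal to $\epsilon_0$, equation (4.2) gives
$$v\cdot\mathsf R\epsilon_0=f\cdot\epsilon_0vf=-n\big(\chi\cdot\epsilon_0v\chi+2\chi_0\cdot\epsilon_1v\chi_1\big)=-2n\,r(\epsilon,v).$$
The analogous formula holds for $U_1$. The component of $\mathsf R\epsilon_\alpha$ along $\epsilon_\alpha$ does not contribute to $\hat m$. Substitution gives (C.3) and completes the proof of (4.6).
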